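\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Aut}{{\rm Aut}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{On Odoni's conjecture in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odoni's conjecture asks for a monic polynomial of given degree all of whose
iterates have the largest possible Galois group. It is known over number
fields and false over some Hilbertian fields. We settle it for all infinite
finitely generated fields, in every degree and every characteristic. The only
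exception is degree $2$ in characteristic $2$. We also treat function fields
over arbitrary constant fields and fraction fields of Noetherian domains of
dimension at least $2$.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $f$ be a polynomial of degree $d\geq 2$ over a field $K$, let $f^n$ be its
$n$-th iterate, and let $\alpha\in K$. If all the $f^n-\alpha$ are separable,
their roots form the levels of a rooted $d$-ary tree $T$, in which the children
of $\beta$ are the roots of $f-\beta$. The Galois group of $f^n-\alpha$
therefore embeds in the automorphism group $W_n$ of the tree truncated at
level $n$. This group is the $n$-fold iterated wreath product of $S_d$. We call
$f$ an \textit{Odoni polynomial} over $K$ if it is monic and, for every
$n\geq1$, the polynomial $f^n$ is separable with Galois group $W_n$.

Odoni \cite{Odoni1985a} proved that the generic polynomial has this property in
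characteristic $0$. He conjectured that every Hilbertian field of
characteristic $0$ has such a polynomial in every degree. Hilbert's
irreducibility theorem does not suffice for this, since it controls only
finitely many iterates at a time. Quadratic examples over $\bbQ$ are due to
Odoni \cite{Odoni1985b} and Stoll \cite{Stoll1992}, and Looper
\cite{Looper2019} found examples of every prime degree. Further cases were
proved by Benedetto and Juul \cite{BenedettoJuul2019} and by Kadets
\cite{Kadets2020}. Specter \cite{Specter2018} settled the conjecture for number
fields.

\begin{thm}[Specter]
Every number field has Odoni polynomials of every degree $d\geq2$.
\end{thm}

Dittmann and Kadets \cite{DittmannKadets2022} showed that the conjecture fails
over certain Hilbertian fields. What survives of it is a question about the
standard examples of Hilbertian fields, and this question makes sense in any
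characteristic.

\begin{question}\label{que:main}
Does every global field, and more generally every infinite finitely generated
field, have an Odoni polynomial of degree $d$?
\end{question}

Juul \cite{Juul2019} extended the theorem on the generic polynomial to positive
characteristic, apart from degree $2$ in characteristic $2$. Quadratic
polynomials over $\bbF_p(t)$ with $p$ odd were studied by Jones
\cite{Jones2007}. Over $k(t)$ one can also take $f\in k[x]$ and $\alpha=t$, and
apply the criterion of Juul, Kurlberg, Madhu and Tucker \cite{JKMT2016}. To
reach all levels, that criterion needs an infinite critical orbit, and there is
none when $k$ is finite. We know of no earlier result that covers all degrees
over even one global function field.

\begin{remark}\label{rem:22}
In characteristic $2$ there are no quadratic Odoni polynomials. For quadratic
$f$, the iterate $f^3$ is an additive polynomial plus a constant. If it is
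separable, its roots form an affine space of dimension $3$ over $\bbF_2$, so
its Galois group embeds in ${\rm AGL}_3(\bbF_2)$. This group has order
$2^6\cdot 21$, whereas $|W_3|=2^7$.
\end{remark}

\subsection*{Finitely generated fields}
This is the only obstruction in Question~\ref{que:main}.

\begin{theorem}\label{thm:fg}
Let $K$ be an infinite finitely generated field of characteristic $p\geq0$ and
let $d\geq2$. Then $K$ has an Odoni polynomial of degree $d$ if and only if
$(d,p)\neq(2,2)$.
\end{theorem}

\subsection*{Function fields}
The constant field may be arbitrary, and certain infinite extensions are
allowed. We say that a profinite group has odd order if all its finite
quotients do.

\begin{theorem}\label{thm:ff}
Let $k$ be a field of characteristic $p\geq0$ with algebraic closure $\bar k$,
and let $d\geq2$ with $(d,p)\neq(2,2)$. Let $N$ be a normal algebraic extension
of $\bar k(s)$ whose inertia groups have odd order at all but finitely many
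points of $\bbP^1(\bar k)$. Then some polynomial of degree $d$ with
coefficients in $k(s)$ is an Odoni polynomial over $N$.

In particular, every finitely generated transcendental extension of $k$ has an
Odoni polynomial of degree $d$.
\end{theorem}

\subsection*{Noetherian domains}
The next result covers fields such as $k((x,y))$ and the fraction field of
$\bbZ[[x]]$.

\begin{theorem}\label{thm:noeth}
Let $R$ be a Noetherian domain with a prime ideal $\pfrak$ of height at least
$2$, and let $d\geq2$. If $d=2$, assume that $2\notin\pfrak$. Then every finite
extension of the fraction field of $R$ has an Odoni polynomial of degree $d$.
\end{theorem}

\subsection*{Explicit polynomials}
All these results rest on a list of examples over the prime field. Given
$(d,p)\neq(2,2)$, put
\begin{equation}\label{eq:f}
f(x)=c\,g(x),\qquad c=\frac{b^{d-1}}{t},
\end{equation}
where $t$ is a variable and $g$, $b$ are taken from the following table. The
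last column records a critical point of $f$.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|l|l|c|c}
 & \text{condition} & g & b & \gamma\\ \hline
\text{I} & p\nmid ijd & x^i(x-1)^j & 1 & i/d\\
\text{II} & p\in\{3,5\},\ p\mid d-1,\ d\text{ even} & x(x-1)^{d-2}(x-2t+t^2) & \dfrac1{t-1} & 2-t\\
\text{III} & p\text{ odd},\ p\mid d & x^{d-2}(x-1)(x-t) & \dfrac{t-1}{(t+1)^3} & \dfrac{2t}{t+1}\\
\text{IV} & p=2,\ d\text{ odd} & x^{d-2}(x+1)(x+t^2) & \dfrac{t^2+t+1}{(t+1)^3} & t\\
\text{V} & p=2,\ d\geq4\text{ even} & x^d+x^{d-3}\big((t+1)x+t\big)^2 & \dfrac{t^3+t^2+1}{(t+1)^5} & \dfrac{t}{t+1}
\end{array}
\]
In case I, $i\geq j\geq1$ are coprime integers with $i+j=d$, and the condition
$p\nmid ijd$ is void for $p=0$.

The five cases cover all pairs $(d,p)\neq(2,2)$. Indeed, suppose that $p\neq2$
and $p\nmid d$. If $p\nmid d-1$, take $j=1$. If $p\mid d-1$ and $d$ is odd,
take $j=2$. If $p\mid d-1$, $d$ is even and $p\geq7$, let $j$ be the odd one of
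$d/2-1$ and $d/2-2$. Then $\gcd(j,d)=1$, and $(2i,2j)$ is congruent to $(3,-1)$
or $(5,-3)$ modulo $p$. What remains is case II.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p$, let $f$ be as
in \eqref{eq:f}, and let $n\geq1$.
\renewcommand{\labelenumi}{\alph{enumi}.}
\begin{enumerate}
\item The polynomial $f^n-1$ is separable, with Galois group $W_n$ over $k(t)$.
\item There is $\tau_n\in k^\times$ such that an inertia group at $t=\tau_n$
fixes the roots of $f^{n-1}-1$ and acts on the roots of $f^n-1$ as the group
generated by one transposition.
\end{enumerate}
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:2} contains the proof of Theorem~\ref{thm:main}. Its general
plan is the one used over number fields in
\cite{Looper2019,BenedettoJuul2019,Kadets2020,Specter2018}: two fixed places
give primitivity at every level, and for each level a new place gives a
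transposition. The use of a strictly preperiodic base point to separate the new
places goes back to \cite{Odoni1985b}, and parity of degrees is used in the
quadratic case in \cite{Jones2007}. The difficulty here lies in the choice of
$f$. When $p\mid d$ or $p=2$, a polynomial $x^i(x-1)^j$ with $i,j$ coprime has
no critical point outside its roots, and we have neither real places nor
quadratic residues with which to force an odd valuation.

In Section~\ref{sec:3} we derive Theorems~\ref{thm:fg}--\ref{thm:noeth} by
substituting for $t$. Part b of Theorem~\ref{thm:main} takes the place of
Hilbert's theorem there, and preserves all levels at once.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:2}

Throughout this section $k$ is algebraically closed. In every case $g$ is monic
of degree $d$, has coefficients in $k[t]$, and satisfies $g(0)=g(1)=0$. Thus
\[
f(1)=f(0)=0.
\]
For $P\in\bbP^1(k)$ let $v_P$ be the normalized valuation of $k(t)$ at $P$. Let
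$S$ be the set of zeros and poles of $c$. It contains $0$, $\infty$ and the
poles of $\gamma$. Put
\[
a_n=f^n(\gamma)\in k(t),\qquad n\geq0.
\]
The \textit{local degree} of a polynomial $h$ at $x_0$ is the multiplicity of
$x_0$ as a root of $h-h(x_0)$. The first lemma describes the critical points.

\begin{lemma}\label{lem:crit}
Let $\tau\in k\smallsetminus S$, and let a bar denote the substitution
$t=\tau$. Then $\bar f$ has degree $d$, its local degree at $\bar\gamma$ is
$2$, and it maps each of its other critical points to a fixed point different
from $1$. The same holds for $f$ and $\gamma$ themselves.
\end{lemma}

\begin{proof}
The derivative $g'$ is as follows.
\[
\begin{array}{llcll}
\text{I:} & x^{i-1}(x-1)^{j-1}(dx-i), &\quad&
\text{II:} & (x-1)^{d-3}(x-t)(x-2+t),\\[2pt]
\text{III:} & x^{d-3}\big((t+1)x-2t\big), &&
\text{IV:} & x^{d-3}(x+t)^2,\\[2pt]
\text{V:} & x^{d-4}\big((t+1)x+t\big)^2. &&&
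\end{array}
\]
So a critical point other than $\gamma$ is $0$ or $1$, and is mapped to $0$, or
it is the point $t$ in case II. In that case $f(t)=t$ and $1\in S$.

In cases I--III, $\bar\gamma$ is a simple root of $\bar g'$, so the local
degree is $2$. In case IV we have $g=x^{d-2}(x+t)^2+(t^2+1)x^{d-1}$. Hence the
coefficient of $y^2$ in $g(\gamma+y)$ is $t^{d-2}$ or $t^{d-3}(t^2+t+1)$,
according as $\binom{d-1}{2}$ is even or odd. In case V this coefficient is
$\gamma^{d-3}(t+1)^2$ or $\gamma^{d-3}(t^3+t^2+1)/(t+1)$, according as
$\binom d2$ is even or odd. None of these vanishes outside $S$.
\end{proof}

\begin{lemma}\label{lem:odd}
For every $n\geq1$ we have $a_n\neq1$, and $a_n-1$ has a zero of odd order at
some $\tau_n\in k\smallsetminus S$.
\end{lemma}

\begin{proof}
\textit{Case I.} Here $a_n$ is a polynomial in $c=1/t$ that vanishes at $c=0$.
Its degree $D_n$ satisfies $D_1=1$ and $D_n=dD_{n-1}+1$. It suffices to find a
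root of $a_n-1$ of odd multiplicity. If $d=2$, there is one because $D_n$ is
odd.

Let $d\geq3$. We show by induction that $a_n-1$ has a simple root, using the
argument of the Mason--Stothers theorem \cite{Mason1984}. Let $z_n$ and $w_n$
be the numbers of distinct roots of $a_n$ and of $a_n-1$. We have $z_1=1$, and
\begin{equation}\label{eq:rec}
a_n=c\,a_{n-1}^i(a_{n-1}-1)^j
\end{equation}
gives $z_n\leq z_{n-1}+D_{n-1}$ for $n\geq2$. As $d\geq3$, it follows that
$z_n\leq(D_n+1)/2$ for all $n$.

The derivative of $a_n$ with respect to $c$ is nonzero. This is clear for
$n=1$. For $n\geq2$, by \eqref{eq:rec}, a simple root of $a_{n-1}-1$ is a root
of $a_n$ of multiplicity $j$, and $p\nmid j$. Counting the roots of the
derivative gives
\[
(D_n-z_n)+(D_n-w_n)\leq D_n-1 .
\]
Therefore $w_n\geq(D_n+1)/2$, and $a_n-1$ has a simple root.

\smallskip
In the other cases we use that $a_n$ has no poles outside $S$ and that
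principal divisors have degree $0$. It is then enough to show that
\[
\Sigma_n=\sum_{P\in S}v_P(a_n-1)
\]
is an odd integer. Note that for $P\neq\infty$,
\begin{equation}\label{eq:escape}
v_P(x)<0\quad\Longrightarrow\quad v_P(f(x))=v_P(c)+d\,v_P(x).
\end{equation}

We first consider $P=\infty$. In cases II and IV, $v_\infty(c)=d$, and $g$ has
$d-1$ constant roots, counted with multiplicity, and one root of valuation
$-2$. So $v_\infty(x)=-1$ implies $v_\infty(f(x))=d-(d-1)-2=-1$. Since
$v_\infty(\gamma)=-1$, we get $v_\infty(a_n-1)=-1$. In cases III and V,
$v_\infty(c)=2d-1$, so all coefficients of $f$ vanish at $\infty$. Since
$v_\infty(\gamma)=0$, we get $v_\infty(a_n-1)=0$.

\smallskip
\textit{Case II.} Here $S=\{0,1,\infty\}$ and $a_1=-(t-2)^2/t$. Thus
$a_1-1=-(t^2-3t+4)/t$. The numerator has discriminant $-7\neq0$ and does not
vanish at $0$ or $1$, which settles $n=1$.

Let $n\geq2$. We have $v_0(a_1)=v_0(c)=-1$. At $t=1$ the value of $a_1$ is
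$-1$, which is not a root of $g|_{t=1}=x(x-1)^{d-1}$. Hence
$v_1(a_2)=v_1(c)=1-d$. Since $d$ is even, \eqref{eq:escape} shows that
$v_0(a_n)$ and $v_1(a_n)$ are negative and odd. So $\Sigma_n$ is a sum of three
odd numbers.

\smallskip
\textit{Cases III--V.} The finite points of $S$ are $0$, $-1$ and the finite
zeros of $b$. At a finite zero of $b$, all coefficients of $f$ vanish and
$\gamma$ is regular, so $a_n$ vanishes. At $0$ we have $v_0(c)=-1$,
$v_0(\gamma)=1$, and $g$ lies in the ideal $(x,t)^2$ of $k[x,t]$. By induction
$v_0(a_n)\geq1$. These points therefore contribute nothing to $\Sigma_n$.

Let $v=v_{-1}$. In cases III and V we have $v(\gamma)=-1$, and $v(c)$ is
negative and congruent to $d-1$ modulo $2$. By \eqref{eq:escape}, $v(a_n)$ is
negative and odd for all $n$. The point $\infty$ contributes $0$, so $\Sigma_n$
is odd. In case IV, $v(c)=-3(d-1)$ is even and $g(\gamma)=t^{d-1}(t+1)^2$. So
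$v(a_1)=2-3(d-1)$ is negative and even, and by \eqref{eq:escape} so is every
$v(a_n)$ with $n\geq 1$. The point $\infty$ contributes $-1$, so again
$\Sigma_n$ is odd.
\end{proof}

The next lemma turns this zero into a transposition. It avoids discriminants,
and so applies in characteristic $2$ as well.

\begin{lemma}\label{lem:transp}
Let $n\geq1$. Then $f^n-1$ is separable. Over $L=k((t-\tau_n))$, the polynomial
$f^{n-1}-1$ splits into linear factors, and $f^n-1$ is a product of linear
factors and one irreducible quadratic.
\end{lemma}

\begin{proof}
By the chain rule, a multiple root of $f^n-1$ would give a critical point of
$f$ that is sent to $1$ by some $f^m$ with $m\geq1$. Lemmas~\ref{lem:crit} and
\ref{lem:odd} exclude this.

Let $v$ be the valuation of $L$ and let a bar denote reduction. We have
$\bar f^n(\bar\gamma)=1$. Since $\bar f(1)=\bar f(0)=0$, no other iterate of
$\bar f$ sends $\bar\gamma$ to $1$. Suppose that $\bar f^m(x)=1$ with $m\leq n$,
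and that $\bar f^l(x)$ is a critical point for some $0\leq l<m$. By
Lemma~\ref{lem:crit} this critical point is $\bar\gamma$. Hence $m-l=n$, that
is, $m=n$, $l=0$ and $x=\bar\gamma$. Local degrees multiply under composition.
So $\bar f^{n-1}-1$ has simple roots, and the only multiple root of
$\bar f^n-1$ is $\bar\gamma$, with multiplicity $2$.

By Hensel's lemma, $f^{n-1}-1$ splits over $L$, and $f^n-1=qr$ over the
valuation ring of $L$. Here $q$ is monic with $\bar q=(x-\bar\gamma)^2$, the
polynomial $r$ splits, and $v(r(\gamma))=0$. Thus $v(q(\gamma))=v(a_n-1)$ is
odd. As $f'(\gamma)=0$, we have $q'(\gamma)r(\gamma)=-q(\gamma)r'(\gamma)$, and
so
\begin{equation}\label{eq:deriv}
v(q'(\gamma))\geq v(q(\gamma)).
\end{equation}
Assume that $q=(x-x_1)(x-x_2)$ with $x_1,x_2\in L$. The positive integers
$v(\gamma-x_1)$ and $v(\gamma-x_2)$ have odd sum, so they are distinct. Then
$q'(\gamma)=(\gamma-x_1)+(\gamma-x_2)$ has the smaller of them as its
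valuation, contrary to \eqref{eq:deriv}.
\end{proof}

We need two standard facts about permutation groups. By a \textit{transposition}
in $W_n$ we mean an element that interchanges two vertices of level $n$ with a
common parent and fixes all other vertices.

\begin{lemma}\label{lem:jordan}
Let $H\leq S_d$ be transitive. Suppose that a subgroup $J\leq H$ permutes $m$
points transitively and fixes the others, where $m\geq d/2$ and $\gcd(m,d)=1$.
Then $H$ is primitive.
\end{lemma}

\begin{proof}
Consider a system of blocks of size $e>1$. Since $e\nmid m$, some block
contains one of the $m$ points and also one of the others. This block is stable
under $J$, so $e\geq m+1>d/2$. Hence $e=d$.
\end{proof}

\begin{lemma}\label{lem:wreath}
Let $G$ be a subgroup of $W_n$ that maps onto $W_{n-1}$ and contains a
transposition. Then $G=W_n$ under either of the following conditions.
\renewcommand{\labelenumi}{\alph{enumi}.}
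\begin{enumerate}
\item The stabilizer in $G$ of each vertex of level $n-1$ acts primitively on
its children.
\item $G$ is normal in $W_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $W_n\to W_{n-1}$ is generated by the transpositions, and these
are conjugate in $W_n$. This gives b.

For a, let $\beta$ be the parent of the two vertices moved by a transposition
in $G$. Call two children of $\beta$ equivalent if they are equal or their
transposition lies in $G$. This is an equivalence relation, and it is invariant
under the stabilizer of $\beta$. By primitivity all children of $\beta$ are
equivalent. Since $G$ is transitive on level $n-1$, it contains all
transpositions.
\end{proof}

\begin{lemma}\label{lem:prim}
Let $n\geq0$, assume that $f^n-1$ is irreducible over $k(t)$, and let $\beta$
be one of its roots. Then the Galois group $H$ of $f-\beta$ over $k(t,\beta)$
is primitive.
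\end{lemma}

\begin{proof}
Given $P\in\bbP^1(k)$, let $L$ be the completion of $k(t)$ at $P$, and extend
$v=v_P$ to an algebraic closure of $L$. By a \textit{branch} we mean a sequence
$\beta_0=1,\beta_1,\beta_2,\ldots$ in this closure with
\[
g(\beta_{m+1})=\beta_m/c .
\]
Put $L_m=L(\beta_m)$. All roots of $f^n-1$ are conjugate over $k(t)$. So for
every $P$ and every branch, the Galois group of $g-\beta_n/c$ over $L_n$ is
isomorphic, as a permutation group, to a subgroup of $H$.

\smallskip
\textit{Transitivity outside case II.} Take $P=\infty$ in case I, and let $P$
be a finite zero of $b$ in cases III--V. The coefficients of $g$ are integral
at $P$, and $e=v(c)$ is $1$ or $d-1$. Along any branch
$d\,v(\beta_{m+1})=v(\beta_m)-e$, and so
\[
v(\beta_{n+1})=-\frac{e\,(1+d+\cdots+d^n)}{d^{n+1}} .
\]
The numerator is prime to $d$. Hence $f^{n+1}-1$ is irreducible and $H$ is
transitive. In these cases it remains to find a subgroup as in
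Lemma~\ref{lem:jordan}.

\smallskip
\textit{Cases III--V.} Take $P=0$. Then $v(1/c)=1$ and
$g\equiv x^{d-1}(x-1)\pmod t$. By Hensel's lemma there is a branch in
$1+tk[[t]]$. Write $g-\beta_n/c=(x-\beta_{n+1})h$. Then
$h\equiv x^{d-1}\pmod t$, and $v(h(0))=1$ because $g(0)=0$. So $h$ is an
Eisenstein polynomial, and Lemma~\ref{lem:jordan} applies with $m=d-1$.

\smallskip
\textit{Case I.} Take $P=0$. If $v(\beta_m)\geq0$, then $g-t\beta_m$ has $i$
roots of valuation $(1+v(\beta_m))/i$ and $j$ roots congruent to $1$. The
former are the roots of a factor of degree $i$ over $L_m$, and we choose
$\beta_{m+1}$ among them. Then $v(\beta_m)=(1+i+\cdots+i^{m-1})/i^m$. It
follows that $[L_m:L]=i^m$ for all $m$, so these factors are irreducible.

Since $p\nmid j$, we can write $g(1+y)=z(y)^j$ with $z\in y+y^2k[[y]]$.
Inverting $z$ shows that the $j$ roots of $g-t\beta_n$ congruent to $1$ lie in
$L'=L_n((t\beta_n)^{1/j})$. The degree of $L'/L_n$ divides $j$, so the factor
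of degree $i$ stays irreducible over $L'$. Thus Lemma~\ref{lem:jordan} applies
with $m=i$.

\smallskip
\textit{Case II.} First take $P=\infty$. Then $v(c)=d$, the coefficient of
$x^{d-1}$ in $g$ has valuation $-2$, and no coefficient has smaller valuation.
Suppose that $v(\beta_m)=-1+(d-1)^{-m}$, as is true for $m=0$. The Newton
polygon of $g-\beta_m/c$ then has vertices
\[
(0,\,v(\beta_m)-d),\qquad(d-1,\,-2),\qquad(d,\,0).
\]
So this polynomial has a factor of degree $d-1$ over $L_m$ whose roots have
valuation $-1+(d-1)^{-m-1}$. Choose $\beta_{m+1}$ among these roots. As before
$[L_m:L]=(d-1)^m$, and the factors are irreducible. Hence $H$ has a subgroup
with orbits of lengths $d-1$ and $1$. It is now enough to show that $H$ has no
fixed point, for then $H$ is transitive and Lemma~\ref{lem:jordan} applies.

For this take $P=0$. Then $v(1/c)=1$ and $g\equiv x^2(x-1)^{d-2}\pmod t$.
Suppose that $v(\beta_m)=1-2^{-m}$, as is true for $m=0$. The constant, linear
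and quadratic coefficients of $g-\beta_m/c$ have valuations $2-2^{-m}$, at
least $1$, and $0$. So two of its roots have valuation $1-2^{-m-1}$, and they
are the roots of a quadratic factor over $L_m$. Choose $\beta_{m+1}$ to be one
of them. Then $[L_m:L]=2^m$ and $v(L_m^\times)=2^{-m}\bbZ$ for all $m$.

In particular, the two roots of $g-\beta_n/c$ of positive valuation are not in
$L_n$. Each of the other $d-2$ roots $x$ satisfies
\[
v(x-1)=\frac{2^{n+1}-1}{2^n(d-2)} ,
\]
which is not in $2^{-n}\bbZ$ because $d-2$ is even. So $g-\beta_n/c$ has no
root in $L_n$, and $H$ has no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:transp} gives separability and part b; note that $\tau_n\neq0$
because $0\in S$. Let $G_n\leq W_n$ be the Galois group of $f^n-1$, and assume
by induction that $G_{n-1}=W_{n-1}$, where $W_0=1$. Then $f^{n-1}-1$ is
irreducible. By part b, $G_n$ contains a transposition. By
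Lemma~\ref{lem:prim}, it satisfies condition a of Lemma~\ref{lem:wreath}. Hence
$G_n=W_n$.
\end{proof}

\section{Fields with Odoni polynomials}\label{sec:3}

We still have to make $f$ monic and to enlarge the base field. Let $k$ be any
field of characteristic $p$, and apply Theorem~\ref{thm:main} over $\bar k$.
Call an algebraic extension $E$ of $\bar k(t)$ \textit{full} if $f^n-1$ has
Galois group $W_n$ over $E$ for all $n$. Call it \textit{odd} if, for every
$n$, the absolute Galois group of $E$ meets some inertia group at $\tau_n$ in a
subgroup of odd (supernatural) index. Inertia groups are taken in the absolute
Galois group of $\bar k(t)$. Neither property is affected by purely inseparable
extensions.

\begin{lemma}\label{lem:normal}
Let $E\subseteq E'$ be algebraic extensions of $\bar k(t)$. If $E$ is full,
$E'$ is odd and $E'/E$ is normal, then $E'$ is full.
\end{lemma}

\begin{proof}
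The Galois group of $f^n-1$ over $E'$ is normal in $W_n$. A closed subgroup of
odd index in a profinite group maps onto each quotient of order $2$. So by
Theorem~\ref{thm:main}b this Galois group contains a transposition. The
assertion follows from Lemma~\ref{lem:wreath}b by induction on $n$.
\end{proof}

\subsection{Function fields}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
Let $Z\subseteq\bbP^1(\bar k)$ be a finite set outside of which the inertia
groups of $N/\bar k(s)$ have odd order. Choose a nonzero $h\in k[s]$ that
vanishes on $Z\smallsetminus\{\infty\}$, and a prime $\ell>\max(d,\deg h)$. Put
\[
u=s^{\ell-\deg h}+\frac1{h(s)},\qquad t=u^{d-1}.
\]
The rational function $u$ has degree $\ell$, and every point of $Z$ is a pole
of $u$. We show that each field in the tower
\[
\bar k(t)\subseteq\bar k(u)\subseteq\bar k(s)\subseteq N
\]
is odd and full.

The extension $\bar k(u)/\bar k(t)$ is normal, and its separable part is
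unramified outside $0$ and $\infty$. As $\tau_n\neq0,\infty$, the field
$\bar k(u)$ is odd. By Lemma~\ref{lem:normal} it is full.

The extension $\bar k(s)/\bar k(u)$ has prime degree $\ell$, and $\ell$ does
not divide $|W_n|$. Hence $\bar k(s)$ is full. Choose $u_n\in\bar k$ with
$u_n^{d-1}=\tau_n$. The ramification indices of the points above $u=u_n$ add up
to the odd number $\ell$, so one of these points, say $s_n$, has odd
ramification index. The index of an inertia group at $s_n$ in one at $u_n$ is
the separable degree of the extension of completions, and it divides this
ramification index. So $\bar k(s)$ is odd.

The point $s_n$ is not a pole of $u$, hence not in $Z$. The inertia groups of
$N/\bar k(s)$ at $s_n$ therefore have odd order, and $N$ is odd. By
Lemma~\ref{lem:normal}, $N$ is full.

Now let $a=b(t)/u\in k(s)$, so that $c=a^{d-1}$, and put
\[
F(x)=a\big(f(1+x/a)-1\big)\in k(s)[x].
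\]
This polynomial is monic of degree $d$, and $F^n(x)=a\big(f^n(1+x/a)-1\big)$.
So $F$ is an Odoni polynomial over $N$, and hence over every subfield of $N$
that contains $k(s)$.

Finally, a finitely generated transcendental extension $K$ of $k$ is finite
over $k'(s)$, for some field $k'\supseteq k$ and some $s$ transcendental over
$k'$. Apply the above to $k'$, with $N$ the normal closure of
$K\overline{k'}$ over $\overline{k'}(s)$. This is a finite extension, so its
inertia groups are trivial at all but finitely many points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
The condition is necessary by Remark~\ref{rem:22}. An infinite finitely
generated field is either a number field or a finitely generated transcendental
extension of its prime field. Specter's theorem covers the first case, and
Theorem~\ref{thm:ff} the second.
\end{proof}

\subsection{Noetherian domains}
Odoni polynomials can be lifted from residue fields.

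\begin{lemma}\label{lem:lift}
Let $O$ be a discrete valuation ring with fraction field $K$ and residue field
$\kappa$. If $F\in O[x]$ is monic and its reduction $\bar F$ is an Odoni
polynomial over $\kappa$, then $F$ is an Odoni polynomial over $K$.
\end{lemma}

\begin{proof}
Since $\bar F^n$ is separable, so is $F^n$. A decomposition group in the
splitting field of $F^n$ maps onto the Galois group of $\bar F^n$
\cite[Chapter VII, \S2]{Lang2002}. So the Galois group of $F^n$ has order at
least $|W_n|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noeth}]
Let $K$ be a finite extension of the fraction field of $R$. After localizing we
may assume that $R$ is local with maximal ideal $\pfrak$. Put $k=R/\pfrak$. By
assumption $(d,\operatorname{char}k)\neq(2,2)$.

The exceptional divisor of the blow-up of $\pfrak$ is
$\operatorname{Proj}\operatorname{gr}_\pfrak R$. It is a $k$-scheme of finite
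type and of dimension $\dim R-1\geq1$ \cite[Theorem 13.9]{Matsumura1986}. Let
$A$ be the local ring of the blow-up at the generic point of a component of
maximal dimension of this divisor. Then $A$ is a one-dimensional Noetherian
domain with the same fraction field as $R$, and its residue field is finitely
generated and transcendental over $k$.

By the Krull--Akizuki theorem \cite[Theorem 11.7]{Matsumura1986}, the integral
closure of $A$ in $K$ is a Dedekind domain whose residue fields at maximal
ideals are finite over that of $A$. Localizing it gives a discrete valuation
ring of $K$ whose residue field $\kappa$ is finitely generated and
transcendental over $k$. By Theorem~\ref{thm:ff}, $\kappa$ has an Odoni
polynomial of degree $d$. By Lemma~\ref{lem:lift}, so does $K$.
\end{proof}

\subsection{A remark}
The polynomials constructed here are special: the base point is preperiodic,
and so are all critical points but one. Our argument therefore does not show
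that most polynomials over a global function field are Odoni polynomials.
Theorem~\ref{thm:noeth} also leaves out $d=2$ for rings such as $\bbZ_2[[x]]$,
where the residue field used in the proof has no quadratic Odoni polynomial.

\end{document}
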